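\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ph}{\varphi}
\title{The largest Ramsey number of an unbalanced tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a tree on $n$ vertices whose color classes have sizes $a$ and $b$, where $a\ge 2b$. We prove that, up to an error $o(n)$, the Ramsey number of $T$ is at most that of one of two trees with the same class sizes: the double star, and the star with $b-1$ subdivided edges. No assumption is made on the degrees of $T$. This gives an asymptotic answer to a question of Das, Reed and Skokan. For $a\ge 3b$ we obtain
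$$r(T)\le\sqrt{4a^2+b^2}+o(n).$$
This bound is attained for infinitely many ratios $a/b$, and is within $0.2\%$ of the best possible bound for every ratio $a/b\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

Write $r(G)$ for the smallest $N$ such that every red/blue coloring of the edges of $K_N$ has a monochromatic copy of $G$. An \emph{$(a,b)$-tree} is a tree whose color classes have sizes $a\ge b$. We put $n=a+b$, and let $f(a,b)$ be the largest Ramsey number of an $(a,b)$-tree.

Burr~\cite{Burr} observed that every $(a,b)$-tree satisfies $r(T)\ge\max(2a,a+2b)-1$, and conjectured equality. For trees of maximum degree at most a small multiple of $n$, this was proved asymptotically by Haxell, {\L}uczak and Tingley~\cite{HLT} and exactly by Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}. In general it is false. Let $S_{a,b}$ be the \emph{double star}, the $(a,b)$-tree with adjacent vertices of degrees $a$ and $b$.

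\begin{thm}[Grossman, Harary and Klawe~\cite{GHK}; Norin, Sun and Zhao~\cite{NSZ}]\label{t:ds}
If $a\ge3b$ then $r(S_{a,b})\le 2a$. If $a\ge 2b$ then $r(S_{a,b})\ge\frac{189}{115}a+\frac{21}{23}b-o(n)$.
\end{thm}

So the double star exceeds Burr's bound by a constant factor when $a=2b$, but not when $a\ge 3b$. Other trees, it turns out, exceed it for every ratio $a/b\ge2$.

\begin{thm}[Das, Reed and Skokan~\cite{DRS}]
If $a\ge2b$ then $f(a,b)=2a+\Theta(\max(b^2/a,\sqrt b))$.
\end{thm}

The coefficient of $b^2/a$ is $2/25$ in their lower bound, and $5/2$ in their upper bound for $a\ge 500b$. Their examples are trees of depth two, which they call deranged stars, and they ask whether these maximize the Ramsey number. The double star is a deranged star. So is the $(a,b)$-tree $W_{a,b}$ obtained from $K_{1,a}$ by subdividing $b-1$ edges. Our main result says that asymptotically one of these two trees is always extremal.

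\begin{thm}\label{t:main}
If $a\ge2b$ then $f(a,b)=\max\bigl(r(S_{a,b}),\,r(W_{a,b})\bigr)+o(n)$.
\end{thm}

The second term can be replaced by an explicit function.

\begin{thm}\label{t:explicit}
If $a\ge2b$ then
\begin{align}
f(a,b)&\le\max\bigl(r(S_{a,b}),\sqrt{4a^2+b^2}\,\bigr)+o(n),\label{e:upper}\\
r(W_{a,b})&\ge 2a+\bigl(\sqrt{a+b}-\sqrt a\,\bigr)^2-o(n).\label{e:lower}
\end{align}
If moreover $a/b=k(k-1)/(2k-1)$ for an integer $k$, then $r(W_{a,b})\ge\sqrt{4a^2+b^2}-o(n)$.
\end{thm}

Combining this with Theorem~\ref{t:ds} gives the following.

\begin{cor}
If $2b\le a\le 9b/4$ then $f(a,b)=r(S_{a,b})+o(n)$. If $a\ge 3b$ then $f(a,b)\le\sqrt{4a^2+b^2}+o(n)$, with equality when $a/b=k(k-1)/(2k-1)$ and $k\ge7$.
\end{cor}

For $a\ge3b$ the main terms in (\ref{e:upper}) and (\ref{e:lower}) differ by less than $0.2\%$. Both equal $2a+(\frac14+O(b/a))b^2/a$, so the correct coefficient of $b^2/a$ tends to $1/4$ for large fixed ratios.

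Here is the plan of the paper. In Section~\ref{s:templates} we replace trees and colorings by a fractional model, in which a failure to embed is certified by a system of prices. In Section~\ref{s:split} we use the prices to find a large monochromatic complete bipartite graph. Section~\ref{s:structure} analyzes the colorings that contain one. The two theorems are deduced in Section~\ref{s:return}.

Cutting a tree into small pieces attached to two clusters is a method of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, and our model is related to the skew-matchings of~\cite{DPRS}. That one color has maximum degree below $a$ was shown for double stars in~\cite[Lemma 2.3]{NSZ}. A nearly bipartite structure was found in~\cite{DRS} for $a\ge500b$, and our constructions refine the ones given there.

\section{From trees to templates}\label{s:templates}

A \emph{template} of size $N$ is the interval $V=[0,N)$, divided into finitely many intervals called \emph{parts}, with a color, red or blue, for each pair of parts. A part is also paired with itself. Pairs of points inherit these colors, so every point has a red or a blue \emph{loop}. A \emph{clique} is required to include its loops. Subsets of $V$ are finite unions of half-open intervals, $|X|$ is the length of $X$, and parts may be subdivided or rearranged at will. In a given color, red unless stated otherwise, $\Gamma(w)$ is the neighborhood of $w$, $\deg w=|\Gamma(w)|$, and $\Gamma(X)=\bigcup_{w\in X}\Gamma(w)$.

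A \emph{branch} of type $(y,z)$ has a \emph{head} of mass $1$, a \emph{middle} of mass $y$ and a \emph{tail} of mass $z$. Here either $y\ge1$ and $z\ge0$ are integers, or $y=z=0$ and the branch is a \emph{leaf}. Each branch is attached to one of two \emph{roots} $u,v$. At $u$, heads and tails are \emph{major} and middles are \emph{minor}. At $v$ it is the other way round.

An \emph{$(a,b)$-scheme} gives positive real weights to finitely many branches, not all leaves, so that the total major mass is $a$ and the total minor mass is $b$. For a root $r$, let $p_r$ be the total mass of heads and tails at $r$, and $q_r$ that of middles. Put $p=p_u+p_v$ and $q=q_u+q_v$. Thus
$$p_u+q_v=a,\qquad p_v+q_u=b,\qquad p+q=n.$$

Put the roots at two points $u,v\in V$, possibly equal. A \emph{placement} distributes the weight of each branch at a root $r$ over walks $rw_1w_2w_3$ in the color of $uv$. The head goes to $w_1$, the middle to $w_2$ and the tail to $w_3$. The mass sent to a set is its \emph{load}. The placement \emph{fits} if no part has load greater than its size. The template \emph{hosts} the scheme if some placement, at some pair $u,v$, fits.

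\begin{lem}\label{l:transfer}
For every $\eps>0$ there is $K$ such that the following holds for large $n$. If $T$ is an $(a,b)$-tree with $b\ge\eps n$, and $M<r(T)$ satisfies $n\le M\le 2n$, then some template of size $(1-2\eps)M$ with $K$ parts fails to host some $(a,b)$-scheme.
\end{lem}

\begin{proof}
Choose $\eps\gg1/L\gg\eta\gg1/K\gg\gamma\gg\eps_2\gg\eps_1\gg\xi\gg1/n$. Suppose the conclusion is false. After rescaling, every template of size $(1-\eps)M$ with $K$ parts hosts every $((1+\eps)a,(1+\eps)b)$-scheme. We find a monochromatic $T$ in any coloring of $K_M$.

\emph{The scheme.} By~\cite[Section 3]{HKPSSS}, $T$ has a set of $O(1/\xi)$ \emph{seeds} whose removal leaves components of order at most $\xi n$. Each component is adjacent either to one seed, or to two seeds of the same class at distance at least $6$. In each component $C$ choose as its head a vertex adjacent to a seed. Let $y$ and $z$ count the other vertices of $C$ at odd and even distance from the head.

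Represent $C$ by a branch of weight $\omega=\max(1,|C|/L)$ and type $(\lceil y/\omega\rceil,\lceil z/\omega\rceil)$. Attach it to $u$ if its seeds lie in the class of size $b$, and to $v$ otherwise. At each root add weight $\eta n$ of every type with $y,z\le L$. The mass has grown by less than $\eps b$, so adding leaves produces a $((1+\eps)a,(1+\eps)b)$-scheme. Let $\omega_\tau$ denote its weights.

\emph{Blocks.} Apply the regularity lemma with parameter $\eps_1$. For every $\eps'>0$, every graph has a set $X$ of linear size with $(X,X)$ $\eps'$-regular~\cite[Section 5.2]{CF}. Almost exhaust each cluster by such sets, and split them at random into pieces of a common size. This gives $k$ equal \emph{blocks} covering all but $\eps_2M$ vertices. Every block is $\eps_2$-regular with itself, and all but $\eps_2k^2$ pairs of blocks are $\eps_2$-regular.

Give each vertex of a block a loop in the majority color of the block. Call these loops \emph{good}. Call an edge good if it joins two blocks forming a regular pair of density at least $\gamma$ in its color. All but $O(\gamma M^2)$ edges are good.

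\emph{Sampling.} A good pair $(u,v)$ is \emph{successful} if all but $\eta n/2$ of the weight can be placed at it along good pairs, with load at most $1-\eps/2$ on each vertex. For an unsuccessful pair, linear programming duality gives a function $\ph$ on the vertices with
$$(1-\eps/2)\sum_w\ph(w)+\sum_\tau\omega_\tau\max(0,1-c_\tau)<\sum_\tau\omega_\tau-\eta n/2.$$
Here $c_\tau$ is the least value of $\ph(w_1)+y\ph(w_2)+z\ph(w_3)$ over the good walks for $\tau$. Truncating, we may assume $0\le\ph\le1$.

Sample $K$ vertices from the blocks. With probability at least $1/2$, all sampled pairs are good and, by Hoeffding's inequality, for each unsuccessful sampled pair the sample mean of its function is within $\eta/10$ of the true mean. Make the sample into a template with parts of size $(1-\eps)M/K$. By weak duality no placement at an unsuccessful pair fits, so the sample contains a successful pair. Hence either a fraction $1/4K^2$ of the ordered edges, or a fraction $1/4K$ of the loops, are successful.

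\emph{Seeds.} The \emph{profile} of an edge $(u,v)$ lists, for each block $X$, the sizes of $\Gamma(u)\cap X$, $\Gamma(v)\cap X$ and their union in the color of $uv$, rounded down to multiples of $\gamma|X|$. A \emph{block solution} distributes branches over triples $(X_1,X_2,X_3)$ of blocks, with consecutive pairs regular and of density at least $\gamma$ in that color. We require the load on $X$ to be at most $(1-\eps/2)|X|$. We also require the weights of heads in $X$ attached to $u$, to $v$, and to either, to be at most $1-\eps/2$ times the respective entries of the profile.

A successful edge has a block solution omitting weight $\eta n/2+O(\gamma M)$. In the case of loops, call a vertex typical if its degrees into the blocks differ from those predicted by the densities by at most $\gamma M$ in total. All but $\gamma M$ vertices are typical. So some successful loop lies at a typical vertex of a block in which nine tenths of the vertices are typical. Its solution serves, with a further loss $O(\gamma M)$, for every edge of the same color between typical vertices of that block.

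In both cases there are $\Omega(M^2)$ ordered edges of one color, say red, with a common profile and such a solution. By the K\H{o}v\'ari--S\'os--Tur\'an theorem they contain a complete bipartite graph large enough to receive the two classes of seeds. Embed the seeds there.

There are at most $5k$ constraints, so we may take a block solution with at most $5k$ nonzero variables. Discard those whose block $X_1$ comes first in more than $1/\gamma$ of them. This loses weight at most $5\gamma M$. The total omitted weight is still less than $\eta n$.

\emph{Components.} Assign to each component a random triple, with probabilities proportional to the solution for its type. By Chebyshev's inequality the constraints then hold for the actual vertices, with $1-\eps/3$ in place of $1-\eps/2$. Reserve a random fraction $\eps/9$ of every block. By Hall's theorem, the heads can be given distinct unreserved vertices in their blocks, adjacent to their seeds. Call the other unreserved, unused vertices \emph{vacant}. At least $\eps|X|/9$ vertices of each block $X$ will always be vacant.

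Embed the components one by one. If the vertex given to the head has fewer than $\gamma\eps|X_2|/20$ vacant neighbors in $X_2$, use a reserved neighbor of the seed in $X_1$ instead. Since vacant sets only shrink, regularity shows that this happens at most $\eps_2|X_1|/\gamma$ times in $X_1$. A vertex adjacent to a second seed also goes to a reserved neighbor of that seed in $X_1$. Each of these seeds has at least $\gamma\eps|X_1|/10$ reserved neighbors in $X_1$. The remaining vertices go to vacant vertices of $X_2$ or $X_3$, according to parity. All the target sets are much larger than $\eps_2|X_1|/\gamma+\xi n/\gamma$. So the usual greedy embedding, in which each vertex is chosen typical to the target sets of its children, succeeds.
\end{proof}

Given \emph{prices} $\ph:V\to[0,\infty)$, constant on parts, put $\Phi=\int\ph$. The \emph{cost} of a placement is the integral of $\ph$ against its load.

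\begin{lem}\label{l:prices}
If $N\ge n$ and no placement at $u,v$ fits, then there are prices with $|\{\ph>0\}|<n$ such that every placement at $u,v$ costs more than $\Phi$.
\end{lem}
\begin{proof}
Linear programming duality gives prices with the second property. Let $t$ be largest with $|\{\ph\ge t\}|\ge n$, and replace $\ph$ by $\max(\ph-t,0)$. This lowers $\Phi$ by at least $nt$ and every cost by at most $nt$.
\end{proof}

When we \emph{take prices} at a pair, we apply this lemma and arrange $V$ so that $\ph$ is nondecreasing. We write $\pi(X)$ for the least price on $X$, and $E_e=[N-e,N)$. A placement costs at most $\Phi$, giving a contradiction, if it fits once the load at price zero is ignored. The same holds if the load on $E_e$ is at most $e$ for all $e<n$. A branch at $r$ is placed \emph{greedily} if its head and tail go to the first point $w$ of $\Gamma(r)$, and its middle to the first point of $\Gamma(w)$.

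Two notions describe how the extremal trees sit in a template. A \emph{bridge} is a pair $uv$ which, in its own color, satisfies $\deg u\ge a$, $\deg v\ge b$ and $|\Gamma(u)\cup\Gamma(v)|\ge n$. For $0\le m\le b$, a point $h$ is \emph{$m$-blocked} if there are $P_h\subseteq\Gamma(h)$ and $Q_h\subseteq V\sm\Gamma(h)$, with all pairs between them blue, such that
\begin{equation}\label{e:blocked}
|Q_h|\ge N-a-m+|\Gamma(h)\sm P_h|.
\end{equation}
In that case $|V\sm(P_h\cup Q_h)|\le a+m-\deg h$.

\begin{thm}\label{t:template}
Let $a\ge2b>0$ and $N=2a+g<2n$, where
\begin{equation}\label{e:g}
g>\frac{b^2}{4a+2b},\qquad a+3g\ge2.5\,b,\qquad a+4g\ge2.6\,b.
\end{equation}
Suppose a template of size $N$ has a bridge and fails to host some $(a,b)$-scheme. Then, after naming the colors suitably, all blue degrees are less than $a$ and every point is $b$-blocked. Moreover $N^2\le4a^2+b^2$.
\end{thm}

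In the next two sections the template and the scheme are fixed, so a placement that fits is a contradiction. We put $c=N-n=a-b+g$. Note that $c>b$, $3c>n$ and $2c>a$.

\section{Finding a split}\label{s:split}

A \emph{split} is a pair $(P,Q)$ of disjoint sets, each of size at least $b$, such that all pairs between them have one color. Its \emph{remainder} is $V\sm(P\cup Q)$.

Let $\Delta$ be the maximum of $N/2$ and the degrees of all points in the colors of their own loops. Then $n-\Delta<b$. Say that red is \emph{$\delta$-dense} if every point with a blue loop has red degree at least $\delta$, and likewise for blue. Both colors are $(N-\Delta)$-dense. Call a split \emph{tight} if its remainder has size at most $\min\bigl(q,\max(n-\Delta,b-g)\bigr)$.

\begin{prop}\label{p:split}
There is a tight split.
\end{prop}

We begin with two ways to use a blue clique.

\begin{lem}\label{l:clique}
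If $I$ is a blue clique with $|I|\ge b$ and $|\Gamma(I)|\le\min(a,c+q)$, then there is a tight split.
\end{lem}
\begin{proof}
Let $R=\Gamma(I)$ and $J=V\sm R$, and put $t=n-|J|=|R|-c\le\min(q,b-g)$. Suppose there is no blue fractional matching of size $t$ between $J$ and $R$. By K\"onig's theorem, deleting a set of size less than $t$ leaves only red pairs between them. Since $|R|-t=c$ and $|J|-t\ge c$, this gives a tight split.

Otherwise we host the scheme in blue, with both roots in $I$. If $t>0$, select non-leaf branches for which $\max(y,z)$ sums to $t$, and distribute them along the matching. If $y>z$, put the middle on the end in $R$, and the head and tail on the end in $J$. If $z\ge y$, put the tail on the end in $R$ and the middle on the end in $J$. In the latter case the head must go to $I$ if the middle is outside $I$, and otherwise may go anywhere in $J$. For unselected branches, send minor mass to $I$ and major mass anywhere in $J$. No branch forces more than its minor mass into $I$, and the load on $J$ is at most $|J|$. So the placement can be made to fit.
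\end{proof}

\begin{lem}\label{l:cliquered}
Let red be $\delta$-dense, let $I$ be a blue clique, and let $\Gamma(I)\subseteq R\subseteq V\sm I$. Suppose $2\delta-|R|\ge b$ and $b\le\sigma\le\delta|I|/|R|$. Then $\delta<a$, and some $I'\subseteq I$ satisfies $|\Gamma(I')|<a$ and $q_v(1-|I'|/\sigma)<a-\delta$.
\end{lem}
\begin{proof}
By averaging, some $v\in R$ has a set $S\subseteq I$ of red neighbors of size $\sigma$. Choose $u\in S$. Spread every branch other than the leaves at $u$ uniformly over the points $w\in S$, with its minor mass at $w$. Its major mass must go to $\Gamma(w)$, or to $\Gamma(w)\cap\Gamma(u)$ in the case of a head at $u$. Leaves at $u$ must go to $\Gamma(u)$.

As this cannot be made to fit, Hall's theorem gives a set $E\subseteq R$ to which mass greater than $|E|$ is confined. We have $|E|\ge2\delta-|R|\ge b$, and the heads of non-leaves at $u$ have mass at most $b$. So $E$ contains a whole neighborhood, and $\delta\le|E|<a$. With $I'=\{w\in S:\Gamma(w)\subseteq E\}$, the confined mass is at most $a-q_v(1-|I'|/\sigma)$. The lemma follows.
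\end{proof}

The next two lemmas deal with a dense color.

\begin{lem}\label{l:exit}
Let red be $\delta$-dense with $\delta\ge a$. Suppose $\deg h\ge N-\delta$ and $h$ is not $m$-blocked. Then for $0\le j\le m$ there is a red pair $w_jw_j'$ with $w_j\in\Gamma(h)$, $w_j<N-j$ and $w'_j<N-a-m+j$.
\end{lem}
\begin{proof}
Otherwise $P=\Gamma(h)\cap[0,N-j)$ is blue to $Q=[0,N-a-m+j)$. As $Q\subseteq[0,N-j)$ and $h$ is not $m$-blocked, the blue clique $I=P\cap Q$ is nonempty. Its red neighbors lie in $R=V\sm(P\cup Q)$. Hence $|R|\ge\delta$ and
$$|I|=|P|+|Q|-N+|R|\ge c+|R|-\delta.$$
This gives $\delta|I|/|R|\ge b$. Since $|I|+|R|\le N$, it also gives $2|R|\le n+\delta$, so $2\delta-|R|\ge(3a-n)/2\ge b$. This contradicts Lemma~\ref{l:cliquered}.
\end{proof}

\begin{lem}\label{l:dense}
Let red be $\delta$-dense with $N/2\le\delta<n$, and let $uv$ be a red pair with both degrees at least $\delta$. Then the branches at those roots which are not $b$-blocked have total middle mass less than $n-\delta$.
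\end{lem}
\begin{proof}
Suppose not, and take prices at $uv$. Both roots, and all points of $[0,N-\delta]$, have neighbors in $[0,N-\delta]$. Index middle mass $n-\delta$ at the unblocked roots by $j\in[0,n-\delta]$. Send the middle with index $j$ to $w_j'$ and its head to $w_j$, using Lemma~\ref{l:exit} for its root with $m=b$. Put everything else in $[0,N-\delta]$.

If $e<\delta$, then $E_e$ receives only heads with $j\le e$. If $\delta\le e<n$, then $E_e$ misses the middles with $j\le n-e$. In both cases its load is at most $e$, a contradiction.
\end{proof}

One exceptional configuration has to be excluded separately.

\begin{lem}\label{l:two}
There are no disjoint sets $I,I',G$ of total size at least $n$ such that $I$ and $I'$ are blue cliques of size at least $c$, and $G$ is nonempty and blue to $I\cup I'$.
\end{lem}
\begin{proof}
Suppose there are, with $|I|\ge|I'|$. Put a root $r$ carrying mass at least $n/2$ in $G$, put the other root $r'$ in $I$, and take prices. One of the three sets has a point of price zero. If $I$ does, everything can be placed there. If $I'$ does, the branches at $r$ cost nothing, and those at $r'$ fit in $I\cup G$ with their minor mass in $I$.

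If $G$ does, put on that point the middles at $r$, and the larger of the masses $p_{r'}$ and $q_{r'}$. Mass $\min(p_{r'},q_{r'})\le b$ must then go to $I$, and mass $p_r$ may go to either clique. The total is at most $a<2c$, so it fits.
\end{proof}

If red is $\delta$-dense with $\delta>0$ and prices have been taken, put $\mu=\ph(N-\delta)$. Then $|\{\ph\ge\mu\}|\ge\delta$, and every point $w$ has a neighbor of price at most $\max(\mu,\ph(w))$.

\begin{lem}\label{l:small}
If $\Delta<n$ and $q\le c$, then there is a tight split.
\end{lem}
\begin{proof}
Suppose not. Let $\theta=\min(q,n-\Delta)$ and $\delta=c+\theta$. Then $0<\theta<b$, both colors are $\delta$-dense, and $\delta\le n-\theta$.

Some pair has both degrees at least $\Delta$ in its own color. This is clear if $\Delta$ is attained by a loop. Otherwise $\Delta=N/2$. If there were no such pair, the points of red degree at least $N/2$ would form a blue clique $X$, and the rest a red clique. A point outside $X$ would give $|X|>N/2$, and a point in $X$ would give $|X|\le N/2$, which is impossible.

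Choose the roots as follows.
\begin{itemize}
\item[(a)] If some pair has both degrees at least $n-\theta$ in its color, take it.
\item[(b)] Otherwise $\theta=q$. Take a bridge $uv$, with $\deg v\ge\delta$ if possible.
\end{itemize}
Say the pair is red, and take prices. Name the roots $h,h'$ so that $\lambda=\pi(\Gamma(h))\ge\pi(\Gamma(h'))$. In case (b) we have $\pi(\Gamma(h'))=0$. Let $d=n-\theta$ in case (a). In case (b), let $d=a$ if $h=u$, and $d=\min(\deg v,\delta)$ if $h=v$. Always $d\le\deg h$ and $d\le n-\theta$, and in case (b) also $p_h+q_{h'}\le d$.

Put $\nu=\max(\mu-\lambda,0)$, so that $\Phi\ge d\lambda+\delta\nu$. Choose $\lambda_0>0$ such that
$$\Psi=d\lambda+\theta\lambda_0+c\nu$$
is greater than $\Phi$ but less than the cost of every placement. The greedy placement costs at most $n\lambda+q\nu$ in case (a), and at most $(p_h+q)\lambda+q\nu$ in case (b). Both are at most $(d+\theta)\lambda+c\nu$, so $\lambda_0<\lambda$.

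\medskip\noindent\emph{Claim. If $\pi(\Gamma(r))>\lambda_0$ for a root $r$, where $r=h$ in case (b), then every branch at $r$ has a walk of cost at most $(1+z)\lambda+y(\lambda_0+\nu)$.}
\medskip

Assuming the claim, use these walks where it applies, and greedy walks elsewhere. In case (b) the cost is at most $(p_h+q_{h'})\lambda+q_h\lambda_0+q\nu\le\Psi$. In case (a) it is at most $(n-m)\lambda+m\lambda_0+q\nu$, where $m=q$ if the claim applies to both roots and $m=q_h+p_{h'}\ge b$ otherwise. As $m\ge\theta$, this too is at most $\Psi$, a contradiction.

To prove the claim, take $U\subseteq\Gamma(r)$ of size $d$ containing a cheapest neighbor $w_0$ of $r$. For $0<t<\lambda_0$ consider the disjoint sets
$$P=U\cap\{\ph\le\lambda+t\},\qquad Q=\{\ph\le\lambda_0-t\},\qquad Z=V\sm(P\cup Q).$$
The set $\{\ph>\lambda_0-t\}$ has size $d+|Z\sm U|$. The set $\{\ph>\lambda+t\}$ has size at least $|Z\cap U|$, and at least $\theta+c$ when $t<\nu$. For $\lambda_0\le s<\lambda$, the set $\{\ph>s\}$ has size at least $d$. If $|Z|\ge\theta$ for all $t$, then integrating over the levels gives $\Phi\ge\Psi$. So we may fix $t$ with $|Z|<\theta$. Then $|Q|>N-d-\theta\ge c$ and $|P|>d-\theta$.

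Suppose $P$ is blue to $Q$. As there is no tight split, $|P|<b$. This forces case (b), with $h=v$ and $\deg v<\delta$. Now $|Q|>N-b-\theta\ge n-\theta\ge\delta$. Since (a) does not apply, the points of blue degree less than $\delta$ form a blue clique, whose size is less than $\delta$. So some $v'\in Q$ has blue degree at least $\delta$. Then $w_0v'$ is a blue bridge, contrary to the choice of $uv$.

Hence there is a red pair between $P$ and $Q$. The claim is clear for leaves. For another branch with $z\le y$, put the head and middle on this pair and the tail at price at most $\lambda+\nu$. For a branch with $z>y$, either of the following walks will do:
$$w_1,w_2\in P,\ w_3\in Q;\qquad\text{or}\qquad w_1\in P,\ w_2\in Q,\ w_3\in Q\cup\{w_0\}.$$
Suppose neither exists, and let $I=P\cap\Gamma(Q)$ and $I'=Q\cap\Gamma(P)$. Then $I$ is blue to $P$, $I'$ is blue to $Q$, and $w_0\notin I$. The red neighbors of $I$ lie in $I'\cup Z$, so $|I'|\ge\delta-\theta=c$. Likewise $|I|\ge c$. With $G=(P\cup Q)\sm(I\cup I')$, this contradicts Lemma~\ref{l:two}.
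\end{proof}

\begin{lem}\label{l:loop}
Suppose $\Delta$ is attained by a loop, and $\Delta\ge n$ or $q>c$. Then there is a tight split.
\end{lem}
\begin{proof}
Suppose not. Put both roots at a point with a loop, say red, whose neighborhood $U$ has size $\Delta$. Let $\delta=N-\Delta$ and $k=q/p$. Take prices, scaled so that $\Phi<n$ and every placement costs more than $n$. In particular,
\begin{equation}\label{e:pair}
p\ph(w)+q\ph(w')>n\quad\text{for every red pair $ww'$ with $w\in U$.}
\end{equation}

\emph{Case 1: $k\ge1$.} For $0<t<1$ let
$$Q=\{\ph\le1-t\},\qquad X=\{\ph>1+kt\}\cap U,\qquad Y=\{\ph>1+t/k\}\sm U.$$
The integral over $t$ of $N-|Q|+k|X|+|Y|/k$ is at most $\Phi$. So for some $t$,
\begin{equation}\label{e:Q}
|Q|>c+k|X|+|Y|/k.
\end{equation}
By (\ref{e:pair}), $U\sm X$ is blue to $Q$. If $Q$ missed $U$, these two sets would form a split with remainder smaller than $n-\Delta<b\le q$. So the blue clique $I=Q\cap U$ is nonempty.

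By (\ref{e:pair}) again, $\Gamma(I)\subseteq R=X\cup Y$. Hence $|Y|\le\delta\le|R|$ and $|I|\ge|Q|-(\delta-|Y|)\ge|Q|-|X|>c$. As $Q$ and $R$ are disjoint, (\ref{e:Q}) gives $|R|+k|X|+|Y|/k<n$, and so $|R|<q$. Lemma~\ref{l:clique} now shows that $|R|>a$, whence $k|X|+|Y|/k<b$.

It follows in turn that $k>a/b\ge2$, $p<b$, $|X|<b/2$ and $|Y|>3b/2$. Since $|X||Y|<b^2/4$, we get $|X|<b/6$ and $|Y|>9|X|$. Therefore $2\delta-|R|\ge|Y|-|X|\ge b$. Also $|I|\ge b+2\sqrt{|X||Y|}-|X|\ge b+5|X|$, so
$$\delta|I|/|R|\ge\bigl(1-|X|/(2b)\bigr)(b+5|X|)\ge b+4|X|.$$
Apply Lemma~\ref{l:cliquered} with $\sigma=b+4|X|$. As $q_v\ge a-p>b$ and $a-\delta<|X|$, it gives a blue clique $I'$ with $|\Gamma(I')|<a$ and $|I'|\ge\sigma(1-|X|/b)\ge b$. Since $q>a$, this contradicts Lemma~\ref{l:clique}.

\emph{Case 2: $k<1$ and $\Delta\ge n$.} Keep $Q$ as before, but take $X=\emptyset$ and $Y=\{\ph>1+t/k\}$. Again (\ref{e:Q}) holds for some $t$, and $|Y|<q<a$. As $\delta\le c$, the set $I=Q\cap U$ is nonempty. By (\ref{e:pair}) it is a blue clique with $\Gamma(I)\subseteq Y$. So $|Y|\ge\delta$ and $|I|\ge|Q|-\delta>c$, contradicting Lemma~\ref{l:clique}.

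\emph{Case 3: $k<1$ and $\Delta<n$.} Now $q>c>n/3$, so $\kappa=p/q$ lies in $(1,2)$. Let $\theta=n-\Delta=\delta-c$ and $\alpha=\pi(U)\le\mu$. The greedy placement shows that $p\alpha+q\mu>n$. Hence $\eta=\mu-1$ is positive and $1-\alpha<\eta/\kappa$. Let $\lambda_0=1-\kappa\eta$, so that $\lambda_0<\alpha$ and $p\mu+q\lambda_0=n$. We estimate the level sets of $\ph$.

For $0<t<\lambda_0$, the sets $U\cap\{\ph\le\mu+t\}$ and $\{\ph\le\lambda_0-t\}$ are disjoint. They are blue to each other, for otherwise we could put the heads and middles of non-leaves on a red pair between them, and everything else at price at most $\mu$. They do not form a tight split, so their complement has size at least $\theta$. This gives
$$|\{\ph>\lambda_0-t\}|+|\{\ph>\mu+t\}|\ge n.$$

For $s<\alpha$ we have $|\{\ph>s\}|\ge\Delta$, and for $s<\mu$ we have $|\{\ph>s\}|\ge\delta$. For $\alpha\le s<1$, all red neighbors of $I=U\cap\{\ph\le s\}$ have price above $1$. So $I$ is a blue clique, and by Lemma~\ref{l:clique} either $|I|<b$ or $|\Gamma(I)|>a$. In both cases $|\{\ph>s\}|\ge\Delta-b$. Integrating these bounds,
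$$\Phi\ge n+\eta\bigl(\delta-\theta\kappa-\min(b,\Delta-\delta)/\kappa\bigr).$$
The bracket is concave in $\kappa$. It is at least $c-b$ at $\kappa=1$, and at least $(3c-n)/2$ at $\kappa=2$. So $\Phi\ge n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
By the last two lemmas we may assume that $\Delta=N/2$ and $q>c$. As shown in the proof of Lemma~\ref{l:small}, some pair, say red, has both degrees at least $N/2$. By Lemma~\ref{l:dense}, one of its points $h$ is $b$-blocked. Then $(P_h,Q_h)$ is a split with remainder of size at most $n-\Delta<q$.
\end{proof}

\section{Templates with a split}\label{s:structure}

Fix a split $(P,Q)$ whose remainder $Z$ is as small as possible, and call its color blue. This split is tight, so $|Z|\le q$ and $|Z|<b$. Both sides are smaller than $a$, since otherwise the split hosts the scheme. Write $|Q|=a-s$ and $|P|=a-s'$. Then $s+s'=|Z|-g$, and in particular $g<b$.

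Our first aim is to bound the blue degrees. Let $\ell$ be the weight of the leaves at $u$. Call a non-leaf branch \emph{heavy} if its major mass exceeds its minor mass. Let $H$ be the total mass of the tails of heavy branches at $u$ and the middles of heavy branches at $v$. Then
\begin{equation}\label{e:H}
\ell+H\ge a-b>s+s'.
\end{equation}
Call $P$ \emph{open} if $V\sm Q$ has a blue fractional matching of size $s$ in which every pair meets $P$. Define this for $Q$ symmetrically, with $s'$ in place of $s$.

Suppose that minor mass is being placed in $P$ and major mass in $Q$. Such a matching lets us \emph{export} mass counted by $H$ out of $Q$. We put the minor mass of a heavy branch on an end in $P$, and the mass counted by $H$, which is at least as large, on the other end.

\begin{lem}\label{l:open}
Either $\ell\ge s$, or $P$ is open and $H<s$. Symmetrically, either $\ell\ge s'$, or $Q$ is open and $H<s'$. Moreover $\ell\ge\min(s,s')$.
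\end{lem}
\begin{proof}
If $P$ is open and $H\ge s$, take $u\in P$ and $v\in Q$ and export mass $s$. This fits, because $b+s\le|P|$. So if $P$ is open then $H<s$, and similarly if $Q$ is open then $H<s'$.

We may assume that $s\ge s'$ and $\ell<s$. By (\ref{e:H}) we have $H>s'$, so $Q$ is not open. If $P$ is open then $H<s$ and $\ell>s'$, as required. Suppose therefore that neither side is open. We host the scheme in red.

Take a minimum fractional vertex cover $\psi:V\sm Q\to\{0,\frac12,1\}$ of the blue pairs in $V\sm Q$ that meet $P$. Then $\int\psi<s$. The value $\frac12$ is taken on at least as much of $P$ as of $Z$, since otherwise rounding up on $P$ and down on $Z$ would improve $\psi$. So $|Z\cap\{\psi>0\}|<s$. Define $\psi'$ on $V\sm P$ symmetrically. As $|Z|>s+s'$, some $h\in Z$ has $\psi(h)=\psi'(h)=0$. Put
\begin{gather*}
I_1=P\cap\{\psi=0\},\qquad J_1=P\cap\{\psi<1\},\\
I_2=Q\cap\{\psi'=0\},\qquad J_2=Q\cap\{\psi'<1\},\qquad K_2=\{\psi'<1\}.
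\end{gather*}
Then $h$ is red to $J_1\cup J_2$, $I_1$ is red to $J_1$, and $I_2$ is red to $K_2$. With $\gamma=a-s-s'$ we have
$$|J_1|,|J_2|>\gamma,\qquad|I_1|>\gamma-s,\qquad|I_2|>\gamma-s'>0,\qquad|K_2|>N-a.$$
The loops in $I_2$ show that $\Delta>N-a$. So $|Z|\le b-g$ and $s+s'\le b-2g$. By (\ref{e:g}), $|I_2|\ge a-\frac32b+3g\ge b$.

Let $t=\max(b,n-\frac32\gamma)\le n/2$. Then $t\le\gamma$, because $\frac32a+5g\ge\frac72b$. Also $t\le2|I_1|$, because $2(a-2b+4g)\ge b$ and $\frac52a+11g\ge\frac{13}2b$. These three inequalities follow from (\ref{e:g}).

Put a root carrying mass at least $n/2$ at $h$, and the other in $I_2$. Select branches at $h$ of total mass $t$, including all its leaves, whose weight is at most $b$. Place them in $J_1$, with the smaller of the major and minor masses of each branch in $I_1$. Place the other branches in $K_2$, with the smaller mass of each in $I_2$ and the heads at $h$ in $J_2$. This forces at most $b$ into $I_2$. It forces at most two thirds of each branch into $J_2$, and so at most $\frac23(n-t)\le\gamma$ in total. The load on $K_2$ is $n-t\le a$. Hence the placement can be made to fit.
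\end{proof}

\begin{lem}\label{l:degree}
All blue degrees are less than $a$.
\end{lem}
\begin{proof}
Suppose $u$ has a set $U$ of blue neighbors of size $a$. Let $P'=P\cap U$ and $Q'=Q\cap U$, and let $x\le q_u\le b$ be the weight of the non-leaves at $u$. Note that $|P'|+|Q'|\ge a-|Z|\ge b$.

We can name the sides so that $Q'\ne\emptyset$, $|P'|\le a-b$, and
\begin{equation}\label{e:sides}
\text{either }|Q'|\ge x,\quad\text{or both }x+|Q'|\ge b\text{ and }\ell\ge s.
\end{equation}
Indeed, start with $s\ge s'$, so that $\ell\ge s'$. If $Q'=\emptyset$, or $|Q'|<x$, or $|P'|>a-b$, then $|Q'|<b\le a-b$, $P'\ne\emptyset$ and $x+|P'|\ge b$. In that case exchange the sides.

Choose $v\in Q'$ and take prices at the blue pair $uv$. As $|P|+|Q|\ge n$, one side has a point of price zero. Branches at $v$ will have their minor mass in $P$. A non-leaf at $u$ is \emph{straight} if its head goes to $Q'$ and its middle to $P$. It is \emph{flipped} if its head goes to $P'$ and its middle to $Q$. Unless exported, a branch stays within the split.

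\emph{Case 1: $\pi(P)=0$.} Flip weight $j=\max(x-|Q'|,0)$ of branches with $y=1$, and keep the rest straight. This is possible by (\ref{e:sides}), since the branches at $u$ with $y=1$ have weight at least $2x-b$. No branch puts more than its major mass in $Q$, so it suffices to move major mass $s$ out of $Q$.

The heads placed so far leave room $a-x\ge\ell$ in $U$, of which $a-|Q'|-j\ge s$ lies outside $Q$. If $\ell\ge s$, put leaves of weight at least $s$ there. If $\ell<s$, then $j=0$ and $P$ is open. Spread the leaves at $u$ with density $\ell/s$ over a subset of $U\sm Q$ of size $s$, and export mass $s-\ell\le H$ using the matching with density $1-\ell/s$. All other load on $P$ goes to the point of price zero. The cost is at most $\Phi$.

\emph{Case 2: $\pi(Q)=0$.} All load on $Q$ other than heads and exports goes to the point of price zero, and we ignore it. We first place everything except the leaves at $u$.

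Suppose the heavy branches at $u$ have weight at most $|Q'|$. Keep them straight, and flip as many of the others as $P'$ has room for. The load on $P$ is then at most $b$.

Suppose instead that their weight exceeds $|Q'|$. Fill $Q'$ with heads of heavy branches, and flip all the rest. A heavy branch at $u$ has $y\le z$, so the load on $P$ is at most $p-\ell-|Q'|\le n-x-|Q'|-\ell\le a-\ell$. If this load exceeds $|P|$, then $\ell<s'$, so $Q$ is open and $H<s'$. The excess is at most the tail mass of the flipped heavy branches, which is at most $H-|Q'|<s'-|Q'|$. We can therefore export exactly the excess from $P$, along pairs of the matching that avoid $Q'$.

Put the load on $P$, other than heads at $u$, in $P\sm P'$ as far as possible. If all of it lies there and nothing was exported, then $U$ has room $a-x\ge\ell$ for the leaves. Otherwise $P\sm P'$ is full and every straight branch is heavy. The load on $U\cup P$, including the leaves, is then at most
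$$p=n-q\le a+b-s'\le a+|P\sm P'|=|U\cup P|.$$
So the leaves fit again, a contradiction.
\end{proof}

All red degrees now exceed $N-a$. The next lemma is the source of the function $\sqrt{4a^2+b^2}$.

\begin{lem}\label{l:pyth}
If every point of $Z$ is $m$-blocked, where $m\le b$, then $4ag+g^2\le m^2$.
\end{lem}
\begin{proof}
Call a blue split \emph{wide} if its remainder has size at most $m-g$. For $h\in Z$ the pair $(P_h,Q_h)$ is a wide split, whose remainder we denote by $Z_h$. By minimality, $(P,Q)$ is wide too. Each side of a wide split has size at most $a$, and hence more than $a-m\ge m$.

Given two wide splits, each side of one meets exactly one side of the other. It meets at least one because of its size. If $P$, say, met both sides $P'$ and $Q'$, then Lemma~\ref{l:degree} would give $2a\ge|Q\cup P'|+|Q\cup Q'|\ge|Q|+|P'|+|Q'|>N$. Since three remainders cannot cover $V$, we can label the sides of all wide splits \emph{left} or \emph{right} so that two sides meet exactly when their labels agree. Let $P$ be left.

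Let $Z_P$ and $Z_Q$ be the sets of $h\in Z$ for which $P_h$ is left and right, respectively. Put $A=P\cup Z_P$ and $B=Q\cup Z_Q$. A point of $Z_Q$ has red neighbors in every right side, so it lies in no left side. Thus every left side lies in $A$, and likewise every right side lies in $B$. In particular, each $Z_h$ covers the red pairs between $A$ and $B$. By the choice of $(P,Q)$, no such cover is smaller than $Z$.

Write $|B|=a+\beta$ and $|A|=a+\beta'$, so that $\beta+\beta'=g$. We may assume $\beta\ge\beta'$. Every point of $P$ has at least $\beta$ red neighbors in $B$, all of them in $Z_Q$. Choose $h\in Z_Q$ with $D=|\Gamma(h)\cap P|$ maximum. Then $\tau=|P|\beta/D$ satisfies $\beta\le\tau\le|Z_Q|$. Since $Q_h\subseteq A\sm\Gamma(h)$ and $P_h$ misses $P$, (\ref{e:blocked}) gives $|A|-D\ge N-a-m+D$, that is,
\begin{equation}\label{e:D1}
2D\le m-\beta.
\end{equation}
In particular $\tau\ge2\beta$.

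Let $C=Z_h\cap P$, so that $D\le|C|\le|P|$. The red neighbors in $B$ of $P\sm C$ lie in $Z_h\cap Z_Q$. Hence
$$|Z_h\cap(P\cup Z_Q)|\ge|C|+(|P|-|C|)\beta/D\ge\min(|P|,D+\tau-\beta).$$
Also $|Z_h\cap(Q\cup Z_P)|\ge|Z_P|$, because this set together with $Z_Q$ is a cover. As $|Z_h|\le m-g<|P|$, we conclude that
\begin{equation}\label{e:D2}
D+\tau+|Z_P|\le m-\beta'.
\end{equation}

If $\beta'>0$, define $D'$ and $\tau'$ symmetrically; otherwise put $\tau'=0$. In both cases $\tau'\le|Z_P|$. From $|P|=a+\beta'-|Z_P|$ we get
$$a\beta=(\tau-\beta)D+\beta D+\beta(|Z_P|-\beta').$$
Bound the first $D$ by (\ref{e:D2}) and the second by (\ref{e:D1}). As $\tau\ge2\beta$, we may then replace $|Z_P|$ by $\tau'$. This gives
\begin{align}
a\beta&\le(\tau-\beta)(m-\tau-\tau')+\tfrac12\beta(m-\beta)+\beta\tau'-\beta'\tau.\label{e:ab}
\end{align}
If $\beta'\le0$, then $\beta\ge g$, and (\ref{e:ab}) yields
$$ag\le\tfrac14(m^2-\beta^2)+\beta'(a-\tau)\le\tfrac14(m^2-g^2).$$
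If $\beta'>0$, then the analogue of (\ref{e:D2}), with $\tau'\ge\beta'$ and $|Z_Q|\ge\tau$, gives
$$a\beta'=D'\tau'+\beta'(|Z_Q|-\beta)\le\tau'(m-\beta-\tau-\tau')+\beta'(\tau-\beta).$$
Adding this to (\ref{e:ab}) and using $\beta'\le\beta$, we obtain
\begin{align*}
ag&\le(\tau+\tau'-\beta)(m-\tau-\tau')+\tfrac12\beta(m-\beta)-\beta\beta'\\
&\le\tfrac14(m^2-\beta^2)-\beta\beta'\le\tfrac14(m^2-g^2).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{l:mixed}
If $q_u,q_v<b-g$, then every point of $Z$ is $(b-g)$-blocked.
\end{lem}
\begin{proof}
Suppose $h\in Z$ is not. Let $\delta=N-a$ and $\zeta=|Z|/2$. By minimality of $Z$, the point $h$ has red neighbors in both $P$ and $Q$. We may assume that $S=\Gamma(h)\cap Q$ has size at least $(\delta-|Z|)/2\ge b-\zeta\ge\zeta$. Choose $h'\in\Gamma(h)\cap P$. For every $w\in Q$,
\begin{equation}\label{e:unions}
|\Gamma(h)\cup\Gamma(h')|\ge\delta+|S|\ge n-\zeta,\qquad|\Gamma(w)\cup\Gamma(h')|\ge2\delta-|Z|\ge n.
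\end{equation}

Put a root with middle mass at least $q/2\ge\zeta$ at $h$, put the other at $h'$, and take prices. Let $e_1$ and $e_2$ be least such that $\Gamma(h)\subseteq E_{e_1}$ and $\Gamma(h')\subseteq E_{e_2}$. Both are at least $\delta$. Call the points of $[0,c]$ \emph{free}; they lie in no $E_e$ with $e<n$. If $e_2<n$, then by (\ref{e:unions}) every point of $Q$ has a free neighbor.

We find a placement with load at most $e$ on $E_e$ for all $e<n$. When $e_2<n$ we will put mass at least $\zeta$ on free points. By (\ref{e:unions}), this settles all $e\ge\max(e_1,e_2)$. Note also that greedy branches put nothing on $E_e$ for $e<\delta$.

\emph{Case 1: $h=u$ and $e_1\le e_2$.} The point $h$ is not $q_u$-blocked. Index the middle mass at $u$ by $j\in[0,q_u]$, and put heads and middles on the pairs $w_jw'_j$ of Lemma~\ref{l:exit} with $m=q_u$. If $e_2<n$, then for $j\le\zeta$ use instead the first point of $S$ and a free neighbor of it. Put the tails in $[0,N-\delta]$, and place all other branches greedily.

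For $e\le a$, the set $E_e$ receives only heads with $j\le e$. For $a<e<\delta$, its load is at most $2q_u<a$. For $\delta\le e<e_2$, it misses the mass $p_v$ and the middles with $j\le a+q_u-e$, so its load is at most $e$.

\emph{Case 2: $h=v$, or $e_2<e_1$.} If $e_2<n$, select branches at $h$ as follows. If $h=u$, select middle mass $\zeta$, using branches with $y>z$ first. If $h=v$, select middle mass $\max(\zeta,q_u)$. If $e_2\ge n$, select nothing. Place the unselected branches greedily.

For a selected branch with $y>z$, put the head and tail in $S$ and the middle on a free point. For one with $z\ge y$, put the head in $S$, the middle in $Q$ and the tail on a free point. Each point of $S$ has at least $\delta-|Z|\ge b$ neighbors in $Q$. If the selected middle mass is $\zeta$, at most $\zeta$ is forced into $S$ and at most $2\zeta\le b$ into $Q$. Otherwise at most $p_v=b-q_u\le|S|$ is forced into $Q$ altogether. So the selected mass not assigned to free points can be made to fit inside $Q$. This settles $e<\delta$.

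Let $e_2\le e<e_1$. Then $E_e$ contains $\Gamma(h')$, which misses $Q$, so the selected branches contribute at most $e-\delta$. The greedy branches contribute at most $p_v+q=b+q_v$ if $h=u$, and at most $p_u+q-q_u=a$ if $h=v$. Both are at most $\delta$.

Finally let $\delta\le e<e_2$. If $h=v$, the load is at most $n-p_u=b+q_v\le\delta$. If $h=u$, a greedy branch contributes at most $y$ and a selected one at most $1+z$. If all selected branches have $y>z$, the load is at most $q\le a$. Otherwise all unselected branches at $u$ have $y\le z$, so no branch contributes more than its major mass, and the load is again at most $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:template}]
The bound on blue degrees is Lemma~\ref{l:degree}. If $q_u,q_v<b-g$, then Lemmas~\ref{l:pyth} and~\ref{l:mixed} give $4ag+g^2\le(b-g)^2$, contrary to (\ref{e:g}). So one root has middle mass at least $b-g$. Put it at an arbitrary point $h$, and put the other root at a red neighbor of $h$. Lemma~\ref{l:dense}, with $\delta=N-a$, shows that $h$ is $b$-blocked. By Lemma~\ref{l:pyth}, $N^2=4a^2+4ag+g^2\le4a^2+b^2$.
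\end{proof}

\section{Returning to Ramsey numbers}\label{s:return}

Consider a coloring of $K_N$ in which all blue degrees are at most $a$ and every vertex is $b$-blocked. In a red copy of $W_{a,b}$ with center $h$, the other vertices lying in $Q_h$ have distinct parents in $\Gamma(h)\sm P_h$. So the copy has at most $N-|Q_h|+|\Gamma(h)\sm P_h|+1\le n+1$ vertices. A blue copy needs a vertex of degree $a$.

We apply this to the two constructions below, and to templates with boundedly many parts, whose parts we replace by sets of vertices. In each case, shrinking all sizes by a factor $1-o(1)$ absorbs the rounding errors and excludes $W_{a,b}$ in both colors. Hence $r(W_{a,b})\ge N-o(n)$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:explicit}]
Both constructions have vertex set $A\cup B\cup Y$ of size $N=2a+g$, where $|A|=a$. The sets $A$ and $B$ are red cliques, and $B$ is red to $Y$. Pairs not mentioned are blue.

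For (\ref{e:lower}), let $g=(\sqrt{a+b}-\sqrt a)^2$ and $s=\sqrt{ag}=(b-g)/2$. Take $|Y|=s$. Join $A$ to $Y$ by a red bipartite graph with degrees $g$ in $A$ and $s$ in $Y$.

For the second bound write $a=k(k-1)g$ and $b=(2k-1)g$, so that $N^2=4a^2+b^2$. Let $s=(k-1)g=(b-g)/2$. Divide $A$ into sets $A_1,\dots,A_k$ of size $s$. Let $Y$ consist of red cliques $Y_1,\dots,Y_k$ of size $g$, and make $A_i$ red to $Y_i$.

In both colorings every red degree is $a+g$, and $|Y|\le b-g$. Define $Q_h$ and $P_h$ by
$$\bigl(Q_h,\ \Gamma(h)\sm P_h\bigr)=\begin{cases}(B,\ \Gamma(h)\cap Y)&\text{if }h\in A,\\(A,\ Y)&\text{if }h\in B,\\(A\sm\Gamma(h),\ A\cap\Gamma(h))&\text{if }h\in Y.\end{cases}$$
Then $N-|Q_h|+|\Gamma(h)\sm P_h|$ equals $a+g+|Y|\le n$ in the first two cases, and $a+g+2s=n$ in the third. So every vertex is $b$-blocked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and of (\ref{e:upper})]
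Let $T$ be an $(a,b)$-tree, and put
$$\rho=\max\Bigl(r(S_{a,b}),\ \min\bigl(r(W_{a,b}),\sqrt{4a^2+b^2}\,\bigr)\Bigr)\ge2a-1.$$
It suffices to show that $r(T)\le\rho+6\eps n$ for fixed $\eps>0$ and large $n$. Zhao~\cite{Zhao} proved that $r(T)\le2n-2$ for large $n$, so we may assume $b\ge\eps n$.

Suppose the bound fails. Lemma~\ref{l:transfer}, with $M=r(T)-1$, gives a template with $K$ parts and size $N=2a+g$, where $\rho+\eps n<N<2n$, which fails to host some $(a,b)$-scheme.

We check (\ref{e:g}). By (\ref{e:lower}) and the definition of $\rho$, we have $g>b^2/(4a+2b)$. If $a\ge2.4\,b$, this already gives $a+3g\ge2.6\,b$. If $a\le2.4\,b$, the two remaining inequalities follow from $g\ge(105b-41a)/115$, which holds by Theorem~\ref{t:ds}.

The template has a bridge. Otherwise, rounding down the sizes of its parts would give a coloring with at least $N-K>r(S_{a,b})$ vertices and no monochromatic $S_{a,b}$. So Theorem~\ref{t:template} applies. It shows both that $N\le\sqrt{4a^2+b^2}$ and that $r(W_{a,b})\ge N-o(n)$. This contradicts $N>\rho+\eps n$.
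\end{proof}

\section{Concluding remarks}

\subsection*{The two extremal trees.}
Theorem~\ref{t:main} reduces the asymptotics of $f(a,b)$ for $a\ge2b$ to two specific trees, but it does not evaluate their Ramsey numbers at every ratio. The constructions of Section~\ref{s:return} suggest that divisibility affects $r(W_{a,b})$.

\begin{question}
What is the asymptotic value of $r(W_{a,b})$ when $a/b$ lies between two consecutive ratios $k(k-1)/(2k-1)$?
\end{question}

We have not improved the known bounds on $r(S_{a,b})$. Norin, Sun and Zhao~\cite{NSZ} asked whether the Ramsey number is at most $1.4n+o(n)$ when $a=2b$, first for the double star and then for all trees. By Theorem~\ref{t:explicit} the two questions have the same answer.

\subsection*{The error term.}
Our proof uses the regularity lemma, and so says nothing about the excess over $2a$ when $b=o(n)$. The examples in~\cite{DRS} show that an error of order $\sqrt b$ is unavoidable.

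\begin{question}
Does every $(a,b)$-tree with $a\ge3b$ satisfy $r(T)\le\sqrt{4a^2+b^2}+O(\sqrt b)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. On a conjecture of Loebl. In \emph{Graph Theory, Combinatorics, and Algorithms}, pages 1135--1146. Wiley, 1995.
\bibitem{Burr} S.~A. Burr. Generalized Ramsey theory for graphs---a survey. In \emph{Graphs and Combinatorics}, Lecture Notes in Math. 406, pages 52--75. Springer, 1974.
\bibitem{CF} D.~Conlon and J.~Fox. Bounds for graph regularity and removal lemmas. \emph{Geom. Funct. Anal.} 22:1191--1256, 2012.
\bibitem{DRS} S.~Das, B.~Reed and J.~Skokan. On balance, to what degree is Burr's conjecture true? arXiv:2606.11410, 2026.
\bibitem{DPRS} A.~Davoodi, D.~Piguet, H.~\v{R}ada and N.~Sanhueza-Matamala. The asymptotic version of the Erd\H{o}s--S\'os conjecture and beyond. arXiv:2603.17755, 2026.
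\bibitem{GHK} J.~W. Grossman, F.~Harary and M.~Klawe. Generalized Ramsey theory for graphs, X: double stars. \emph{Discrete Math.} 28:247--254, 1979.
\bibitem{HLT} P.~E. Haxell, T.~{\L}uczak and P.~W. Tingley. Ramsey numbers for trees of small maximum degree. \emph{Combinatorica} 22:287--320, 2002.
\bibitem{HKPSSS} J.~Hladk\'y, J.~Koml\'os, D.~Piguet, M.~Simonovits, M.~Stein and E.~Szemer\'edi. The approximate Loebl--Koml\'os--S\'os conjecture IV: embedding techniques and the proof of the main result. \emph{SIAM J. Discrete Math.} 31, 2017. arXiv:1408.3870.
\bibitem{MPY} R.~Montgomery, M.~Pavez-Sign\'e and J.~Yan. Ramsey numbers of trees. arXiv:2509.07934, 2025.
\bibitem{NSZ} S.~Norin, Y.~R. Sun and Y.~Zhao. Asymptotics of Ramsey numbers of double stars. arXiv:1605.03612, 2016.
\bibitem{Zhao} Y.~Zhao. Proof of the $(n/2-n/2-n/2)$ conjecture for large $n$. \emph{Electron. J. Combin.} 18, Paper 27, 2011.
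\end{thebibliography}

\end{document}
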